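\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sproj}{s_{\mathrm{proj}}}
\newcommand{\spoly}{s_{\mathrm{poly}}}

\begin{document}
\title{The number of seeds of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplicial sphere of a toric manifold is obtained by simplicial wedges from a sphere that is not a wedge, called a seed. Choi and Park proved that only finitely many seeds occur for each Picard number $p$.

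We determine how fast their number grows: it is $2^{2^{p+O(\log p)}}$. The upper bound holds for all toric manifolds, projective or not, and the lower bound is already attained by toric Fano manifolds. The same estimate holds for the seeds of quasitoric manifolds and of small covers. As a corollary, almost every seed of a projective toric manifold has at least $2^p/(8p^3)$ vertices.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A \emph{toric manifold} is a smooth complete toric variety. It is given by a complete non-singular fan in $\R^n$. The cones of the fan form an $(n-1)$-dimensional simplicial sphere $K$, and a sphere arising in this way is called \emph{fanlike}. If $K$ has $m$ vertices, then the Picard number of the manifold is $\Pic(K):=m-n$.

The simplicial wedge operation raises $m$ and $n$ by one, so it preserves the Picard number. A sphere that is not a wedge is a \emph{seed}. Choi and Park \cite{CP16,CP17} showed how to obtain the toric manifolds over the wedges of $K$ from those over $K$. They also proved that only finitely many seeds of a given Picard number support a characteristic map. Thus the classification in Picard number $p$ splits into finitely many problems, one for each fanlike seed.

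The cost of this program depends on the number $s(p)$ of fanlike seeds of Picard number $p$, up to isomorphism. We have $s(1)=1$, and the classifications of Kleinschmidt \cite{K} and Batyrev \cite{Ba} give $s(2)=1$ and $s(3)=2$. Choi, Jang and Vall\'ee found by computer that $3153$ seeds of Picard number $4$ support a characteristic map \cite{CJV24}, and that $s(4)=59$ \cite{CJV25}. In Picard number $5$, Choi and Vall\'ee \cite{CV} found $198{,}846$ seeds with a characteristic map for $n=5$ alone.

For general $p$, earlier work gives the following bounds.
\begin{enumerate}
\item A seed with a characteristic map has at most $2^p$ vertices \cite{CP17}. Listing the complements of its facets gives $\log_2\log_2 s(p)=O(p^2)$.
\item Bier spheres are fanlike \cite{LS}, and they are numerous \cite{BPSZ}. They give $\log_2 s(p)\ge c\,2^p/\sqrt p$ for some $c>0$ and all large $p$. Almost none of them is polytopal, so this count says nothing about projective toric manifolds.
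\end{enumerate}

We close the gap between $p$ and $p^2$ in the double exponent, and show that projectivity does not change the answer. Let $\sproj(p)$ be the number of seeds of Picard number $p$ that support a projective toric manifold. Let $\spoly(p)$ be the number of polytopal seeds of Picard number $p$ that support a $\Z_2$-characteristic map. These are the seeds of small covers. The number of seeds of quasitoric manifolds lies between $\sproj(p)$ and $\spoly(p)$.

\begin{theorem}\label{thm:main}
For $p\ge4$,
\[
 2^{p-1}-2p^2\ \le\ \log_2\sproj(p)\ \le\ \log_2 s(p)\ \le\ p^2\,2^{p+1}.
\]
Moreover, each of $s(p)$, $\sproj(p)$ and $\spoly(p)$ equals $2^{2^{p+O(\log p)}}$.
\end{theorem}

Every seed counted by $\sproj(p)$ has a wedge that supports a toric Fano manifold (Corollary~\ref{cor:fano}). Also, almost all of these seeds have at least $2^p/(8p^3)$ vertices (Corollary~\ref{cor:large}). Hence an enumeration restricted to dimensions polynomial in $p$ meets a vanishing proportion of them.

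For the upper bound we describe a fanlike sphere by the zero pattern of $4^p$ quadratic polynomials. Counting combinatorial types by patterns of polynomials goes back to Goodman and Pollack \cite{GP} and Alon \cite{Al86}. Their argument applies to polytopes, and it gives our bound on $\spoly(p)$. It does not apply to non-projective fans, so we use primitive relations in place of a Gale diagram. The examples for the lower bound are iterated truncations of a simplex. They are related to the construction by wedges and stellar subdivisions with which Choi and Jang \cite{CJ} produced seeds with exponentially many vertices.

The theorem has definite limits. It counts the fanlike seeds but does not characterize them, and it leaves a factor of order $p^2$ undetermined in $\log_2 s(p)$. For seeds with a characteristic map that are neither fanlike nor polytopal, we obtain only the much weaker bound of Remark~\ref{rem:general}.

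\section{Wedges and seeds}
Let $K$ be a simplicial sphere with vertex set $[m]=\{1,\dots,m\}$. A \emph{minimal non-face} is a subset of $[m]$ that is minimal among those not in $K$. For $J=(j_1,\dots,j_m)\in\Z_{>0}^m$, the complex $K(J)$ has $j_i$ copies of the vertex $i$. Its minimal non-faces are obtained from those of $K$ by replacing each vertex with all of its copies. The \emph{wedge} of $K$ at $v$ is the case where $j_v=2$ and all other entries are $1$. Every facet of this wedge contains at least one of the two copies of $v$. This gives the following test.

\begin{lemma}\label{lem:test}
Suppose that for any two vertices of $K$ there is a facet containing neither. Then $K$ is a seed. \qed
\end{lemma}

Let $R$ be $\Z$ or $\Z_2$. An \emph{$R$-characteristic map} on an $(n-1)$-dimensional sphere $K$ is a map $\lambda\colon[m]\to R^n$ that sends every facet to a basis. The primitive ray generators of a complete non-singular fan form such a map. We use the finiteness theorem of Choi and Park in the following form, which is valid for every $p\ge1$.

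\begin{theorem}[\cite{CP17}]\label{thm:CP}
A star-shaped seed of Picard number $p$ that supports a characteristic map has at most $2^p$ vertices.
\end{theorem}

A lattice polytope is \emph{Delzant} if it is simple and the primitive facet normals at each vertex form a lattice basis. Its normal fan defines a projective toric manifold, and every projective toric manifold arises in this way. The vertices of the corresponding sphere are the facets of the polytope. A set of them is a face when their intersection is non-empty.

\section{Primitive relations and the upper bound}
Fix a complete non-singular fan with sphere $K$, ray generators $\lambda(1),\dots,\lambda(m)$ and Picard number $p$. Projectivity is not assumed. We use only the following property.
\begin{equation}\label{eq:unique}
\parbox{0.82\textwidth}{Every element of $\Z^n$ equals $\sum_i b_i\lambda(i)$ for exactly one vector $b\in\Z_{\ge0}^m$ whose support is a face of $K$.}\tag{$\ast$}
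\end{equation}
Let
\[
 L=\Bigl\{r\in\Z^m \Bigm| \sum_i r_i\lambda(i)=0\Bigr\},
\]
a lattice of rank $p$.

\begin{definition}[\cite{Ba}]
Let $P$ be a minimal non-face of $K$, with indicator vector $\mathbf 1_P$. Write $\sum_{i\in P}\lambda(i)=\sum_i b_i\lambda(i)$ as in \eqref{eq:unique}. The \emph{primitive relation} of $P$ is $r^P=\mathbf 1_P-b\in L$.
\end{definition}

The support of $b$ is disjoint from $P$. Indeed, suppose that $i\in P$ and $b_i>0$. Then $\mathbf 1_P-e_i$ and $b-e_i$ are non-negative vectors supported on faces, and they represent the same point. By \eqref{eq:unique} we get $b=\mathbf 1_P$, although $P$ is not a face. Consequently,
\begin{equation}\label{eq:signs}
 r^P_i=1\ \text{ for } i\in P,\qquad r^P_i\le0\ \text{ for } i\notin P,\qquad \{i\mid r^P_i<0\}\in K.
\end{equation}

The next lemma uses a halving argument of the kind familiar from Minkowski's bound on the number of facets of a parallelohedron.

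\begin{lemma}\label{lem:parity}
The sphere $K$ has fewer than $2^p$ minimal non-faces.
\end{lemma}
\begin{proof}
A primitive relation has an entry equal to $1$, so its class in $L/2L$ is non-zero. It suffices to show that distinct primitive relations have distinct classes.

Suppose that $r^P-r^Q=2t$ with $t\in L$. If $t_i>0$, then $r^Q_i\le r^P_i-2<0$. If $t_i<0$, then likewise $r^P_i<0$. By \eqref{eq:signs}, the positive part and the negative part of $t$ are each supported on a face. They represent the same point of $\Z^n$, so $t=0$ by \eqref{eq:unique}. Hence $P=Q$.
\end{proof}

The \emph{zero pattern} of polynomials $f_1,\dots,f_M$ at a point $x$ is the set $\{j\mid f_j(x)=0\}$. Their \emph{sign pattern} at a real point is the vector of their signs in $\{-,0,+\}^M$. We need two standard estimates.

\begin{theorem}\label{thm:patterns}
Let $f_1,\dots,f_M$ be real polynomials of degree at most $d$ in $N$ variables.
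\begin{enumerate}
\item They have at most $\binom{Md+N}{N}$ zero patterns \cite{RBG}.
\item If $M\ge N$, they have at most $(8edM/N)^N$ sign patterns \cite{Wa,Al95}.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:upper}
For $p\ge4$, we have $\log_2 s(p)\le p^2\,2^{p+1}$.
\end{proposition}
\begin{proof}
Put $q=2^p$. Take vector variables $a_1,\dots,a_q,\phi_1,\dots,\phi_q\in\R^p$ and consider the $q^2$ quadratic polynomials
\[
 f_{hi}=\langle a_h,\phi_i\rangle-1\qquad(1\le h,i\le q).
\]
We assign a zero pattern of these polynomials to every fanlike seed of Picard number $p$.

Let $K$ be such a seed, and choose a complete non-singular fan over it. By Theorem~\ref{thm:CP} it has $m\le q$ vertices. By Lemma~\ref{lem:parity} its minimal non-faces can be listed as $P_1,\dots,P_t$ with $t<q$. Choose a basis of $L$. For $h\le t$, let $a_h\in\Z^p$ be the coordinate vector of $r^{P_h}$. For $i\le m$, let $\phi_i\in\Z^p$ represent the functional $r\mapsto r_i$ on $L$. Set all remaining vectors equal to zero. By \eqref{eq:signs},
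\[
 f_{hi}=0\quad\Longleftrightarrow\quad h\le t\ \text{ and }\ i\in P_h.
\]
So the zero pattern determines the minimal non-faces. A sphere is not a cone, so each of its vertices lies in a minimal non-face. Hence the zero pattern determines $K$.

Theorem~\ref{thm:patterns}(1), with $M=q^2$, $d=2$ and $N=2pq$, now gives
\[
 s(p)\le\binom{2q^2+2pq}{2pq}\le\Bigl(\frac{e(q+p)}{p}\Bigr)^{2pq}\le q^{2pq}.
\]
The last step uses $e(1/p+1/q)\le 5e/16<1$ for $p\ge4$.
\end{proof}

For polytopal spheres we apply the method of \cite{GP,Al86} to a Gale diagram.

\begin{proposition}\label{prop:poly}
Let $p\ge4$ and $0\le m_0\le2^p$. Up to isomorphism, there are at most $2^{2p^3(m_0+1)+1}$ polytopal spheres of Picard number $p$ with at most $m_0$ vertices.
\end{proposition}
\begin{proof}
Let $K$ be such a sphere with $m$ vertices. The affine functions defining the facets of the dual simple polytope identify that polytope with
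\[
 \Bigl\{u\in\R_{\ge0}^m\Bigm|\sum_i u_i\phi_i=a\Bigr\}
\]
for some $\phi_1,\dots,\phi_m,a\in\R^p$. A $p$-element set $B$ is the complement of a facet of $K$ exactly when $(\phi_i)_{i\in B}$ is a basis in which $a$ has positive coordinates. By Cramer's rule, $K$ is determined by the signs of the determinants of all ordered $p$-tuples taken from $\phi_1,\dots,\phi_m,a$.

These are $M=(m+1)^p$ polynomials of degree at most $p$ in $N=p(m+1)\le M$ variables. Since $\log_2(m+1)\le p+1$, Theorem~\ref{thm:patterns}(2) bounds the binary logarithm of the number of sign patterns by
\[
 p(m+1)\bigl(5+(p-1)(p+1)\bigr)\le 2p^3(m+1).
\]
Summing over $m\le m_0$ at most doubles the largest term.
\end{proof}

\section{A family of projective seeds}
Let $p\ge4$ and $k=p-1$. For $j\in[k]$ put $T_j=[k]\setminus\{j\}$.

\begin{definition}
A family $\cF$ of non-empty subsets of $[k]$ is \emph{admissible} if it contains $[k],T_1,\dots,T_k$. For such a family, let $x_S$ $(S\in\cF)$ be the coordinates of $\R^{\cF}$, and set
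\[
 y_j=\sum_{S\ni j}x_S-3^j\qquad(j\in[k]).
\]
Define the polytope
\[
 Q_\cF=\Bigl\{x\in\R^\cF\Bigm|\sum_{S}x_S=3^p,\ \ x_S\ge0\ (S\in\cF),\ \ y_j\ge0\ (j\in[k])\Bigr\}.
\]
We regard it as a polytope in the hyperplane $\sum_Sx_S=3^p$, with the lattice induced from $\Z^\cF$.
\end{definition}

The matrix of these inequalities is an almost arbitrary $0/1$ matrix, and it may have very large minors. The rapid growth of the constants $3^j$ ensures that only triangular submatrices occur at vertices.

\begin{lemma}\label{lem:delzant}
The polytope $Q_\cF$ is Delzant of dimension $|\cF|-1$, and its $|\cF|+k$ inequalities define distinct facets. In particular, its sphere $K_\cF$ has Picard number $p$.
\end{lemma}
\begin{proof}
The polytope is non-empty, since it contains the point with $x_{[k]}=3^p$ and all other coordinates zero. Let $x$ be a vertex. Put
\[
 \cS=\{S\in\cF\mid x_S>0\},\qquad I=\{j\in[k]\mid y_j(x)=0\}\cup\{p\},
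\]
and write $\widehat S=S\cup\{p\}$. The non-zero coordinates of $x$ are the unique solution of the system
\begin{equation}\label{eq:system}
 \sum_{S\in\cS,\ j\in\widehat S}x_S=3^j\qquad(j\in I).
\end{equation}
In particular $|\cS|\le|I|$.

Define $\tau\colon\cS\to I$ by $\tau(S)=\min(\widehat S\cap I)$. Suppose that some $j\in I$ is not a value of $\tau$. Then every variable in the $j$th equation of \eqref{eq:system} also occurs in an equation of smaller index. All variables are positive, so $3^j\le\sum_{1\le i<j}3^i$, which is false. Thus $\tau$ is surjective, and therefore bijective.

Order the variables by $\tau$. Then the matrix of \eqref{eq:system} is triangular with ones on the diagonal. It follows that $x$ is a lattice point, and that exactly
\[
 (|\cF|-|\cS|)+(|I|-1)=|\cF|-1
\]
inequalities are tight at $x$. Their linear parts, together with $\sum_Sx_S$, form a basis of the dual of $\Z^\cF$. So $Q_\cF$ is Delzant of the stated dimension, and every inequality that is tight somewhere defines a facet of its own.

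It remains to see that every inequality is tight somewhere. For $x_S\ge0$ with $S\ne[k]$, use the point above. For $x_{[k]}\ge0$, take $x_{T_1}=x_{T_2}=3^p/2$. For $y_j\ge0$, take $x_{[k]}=3^j$ and $x_{T_j}=3^p-3^j$. In each case the unlisted coordinates are zero.
\end{proof}

\begin{lemma}\label{lem:seed}
The sphere $K_\cF$ is a seed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:test}, it suffices to find, for any two of the functions $x_S$ and $y_j$, a vertex of $Q_\cF$ at which both are positive. All the $y_j$ are positive at the vertex with $x_{[k]}=3^p$.

For $j\in S\in\cF$, let $F(S,j)$ be the face on which $x_{S'}=0$ for every $S'\ne S$ containing $j$. On this face $x_S\ge3^j>0$. So it is enough to show that the second function is positive at some point of such a face. It is then positive at one of its vertices.

The point with $x_S=x_{T_j}=3^p/2$ lies in $F(S,j)$, and every $y_i$ is positive there. This deals with the pairs $(x_S,y_i)$, because $S$ is non-empty.

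For a pair $(x_S,x_{S'})$ with $S\ne S'$, we may assume that there is some $j\in S\setminus S'$. Give mass $3^k$ to each of $x_S$, $x_{T_j}$ and $x_{S'}$, adding the last two masses if $S'=T_j$. The total is $3^p$. Every $y_i$ is non-negative because $S\cup T_j=[k]$. This point lies in $F(S,j)$ and has $x_{S'}>0$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $p\ge4$, we have $\log_2\sproj(p)\ge2^{p-1}-2p^2$.
\end{proposition}
\begin{proof}
Name the vertices of $K_\cF$ after the functions $x_S$ and $y_j$. We claim that for $S\in\cF$ and $j\in[k]$,
\begin{equation}\label{eq:recover}
 j\in S\quad\Longleftrightarrow\quad\{x_{S'}\mid S'\in\cF\setminus\{S,T_j\}\}\in K_\cF .
\end{equation}
If $j\in S$, the point with $x_S=x_{T_j}=3^p/2$ lies on all the facets named on the right. If $j\notin S$, a point on all these facets would have $y_j=-3^j$, which is impossible.

By \eqref{eq:recover}, the family $\cF$ can be recovered from the abstract complex $K_\cF$ once the $2k$ vertices $y_1,\dots,y_k,x_{T_1},\dots,x_{T_k}$ are marked. The complex has at most $2^k-1+k\le2^p$ vertices. So at most $2^{2pk}$ admissible families give the same isomorphism class.

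There are $2^{2^k-k-2}$ admissible families. By Lemmas~\ref{lem:delzant} and~\ref{lem:seed},
\[
 \log_2\sproj(p)\ge2^{p-1}-(p+1)-2p(p-1)\ge2^{p-1}-2p^2. \qedhere
\]
\end{proof}

Now we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The displayed inequalities follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}. We also have $\sproj(p)\le\spoly(p)$. Theorem~\ref{thm:CP} and Proposition~\ref{prop:poly} give
\[
 \log_2\spoly(p)\le2p^3(2^p+1)+1.
\]
Taking logarithms once more proves the last assertion.
\end{proof}

\section{Consequences for the classification}
Restricting to Fano manifolds does not shorten the list of seeds of projective toric manifolds.

\begin{corollary}\label{cor:fano}
The number of seeds $K$ of Picard number $p$ such that some $K(J)$ supports a toric Fano manifold is $\sproj(p)=2^{2^{p+O(\log p)}}$.
\end{corollary}
\begin{proof}
The sphere $K$ is the link of a face of $K(J)$. So if $K(J)$ supports a projective toric manifold, then so does $K$.

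The converse is the usual wedge construction for polytopes. Take a Delzant polytope with sphere $K$, dilated so that it has an interior lattice point. The lattice distances to the facets identify it with
\[
 \Bigl\{u\in\R^m_{\ge0}\Bigm|\sum_iu_i\phi_i=a\Bigr\},
\]
where $\phi_i,a\in\Z^p$. The support of each vertex indexes a basis of $\Z^p$. Let $J=(j_1,\dots,j_m)$ be the interior lattice point.

Replace each $u_i$ by a sum of $j_i$ non-negative variables. A vertex of the new polytope is a vertex of the old one, with each non-zero coordinate placed on one of its copies. Hence the new polytope is Delzant, with sphere $K(J)$. The point $(1,\dots,1)$ is at lattice distance one from every facet, so the corresponding toric manifold is Fano.
\end{proof}

The vertex bound of Theorem~\ref{thm:CP} also gives the typical size of a seed, up to a polynomial factor.

\begin{corollary}\label{cor:large}
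Among the seeds of Picard number $p$ that support a projective toric manifold, the proportion having at least $2^p/(8p^3)$ vertices tends to $1$ as $p\to\infty$. The same holds for the seeds of quasitoric manifolds and of small covers.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:poly}, at most $2^{2^{p-2}+2p^3+1}$ polytopal spheres of Picard number $p$ have fewer vertices. By Proposition~\ref{prop:lower}, each of the three classes contains at least $2^{2^{p-1}-2p^2}$ seeds.
\end{proof}

\begin{remark}\label{rem:general}
Let $t(p)$ be the number of all star-shaped seeds of Picard number $p$ with a $\Z_2$-characteristic map. The proof of Lemma~\ref{lem:parity} depends on \eqref{eq:unique}, so it does not apply to them. The matroid point of view of \cite{CJV24,CV} gives a weaker bound.

If such a seed is not a suspension, then the Gale dual of its characteristic map is a spanning set $E$ of distinct non-zero vectors in $\Z_2^p$ \cite{CP17,CV}. The sum of the facets of the seed is a top-dimensional $\Z_2$-cycle in the independence complex of the matroid dual to $E$. The space of such cycles has dimension equal to the absolute value of the M\"obius invariant of $E$ \cite{Bj}. By deletion and contraction, this is at most its value for $\Z_2^p\setminus\{0\}$, which is $2^{p(p-1)/2}$. Therefore
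\[
 t(p)\le t(p-1)+2^{2^p+2^{p(p-1)/2}},
\]
and $\log_2\log_2t(p)$ lies between $p-O(1)$ and $p(p-1)/2+O(1)$.
\end{remark}

\begin{question}
Is $\log_2 s(p)=O(2^p)$? Is $\log_2\log_2t(p)=O(p)$?
\end{question}

\end{document}
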